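# Approximating non-simplified R-vines by simplified R-vines at logarithmic cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vine copulas are nearly always used under the simplifying assumption, which forbids a pair copula to vary with its conditioning variables. How much is lost by this restriction has been asked since the models came into use. We determine the order of the worst-case Kullback–Leibler loss for truncated vines in high dimensions. Consider a non-simplified $k$-truncated R-vine copula in $d$ dimensions whose low dimensional margins have Lipschitz densities bounded away from zero. For every R-vine structure, it lies within $\frac{k(k-1)}4\log d+O(1)$ of a simplified copula with the same structure and truncation level. This bounds the total divergence, although a number of pair copulas proportional to $d$ may violate the assumption. The order $\log d$ cannot be improved, and for $k=2$ the worst-case loss is $(\frac12+o(1))\log d$. The population limit of tree-by-tree estimation, on the other hand, can lose an amount linear in $d$.

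## 1 Introduction

Regular vines, or R-vines, build a $d$-dimensional copula from bivariate conditional copulas, see Bedford and Cooke (2002) and Aas et al. (2009). In high dimensions one usually keeps only the first $k$ trees (Brechmann et al., 2012). Such a truncation is justified by conditional independences, which may come from a directed acyclic graph (DAG), see Müller and Czado (2018). A second restriction has no comparable justification. The *simplifying assumption* demands that no conditional copula depend on the values of its conditioning variables.

Hobæk Haff et al. (2010) asked how well a general vine can be approximated under this assumption. Stöber et al. (2013) characterized simplified copulas within several classical families and studied the Kullback–Leibler error in examples. The closest results to ours are the following two. Spanhel and Kurz (2019) identified the *partial vine copula* as the limit of stepwise estimators and showed that it need not minimize the Kullback–Leibler divergence. Mroz et al. (2021) proved that simplified copulas are dense in the uniform metric, but nowhere dense with respect to total variation and Kullback–Leibler divergence. See Nagler (2025) for a survey. To our knowledge, the dependence of the smallest attainable divergence on the dimension was not known. Adding up one error for each edge gives a bound linear in $d$.

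We show that the correct order is $\log d$. Our construction lets the lower trees write a rounded copy of the conditioning variables into the fine digits of the conditional distribution functions. A simplified pair copula can then read these values from its own arguments. Writing costs likelihood at every edge, but the next tree recovers the cost at all edges except one. Hiding information in fine digits is a known device, used for example by Shah and Peters (2020) for conditional independence testing. What yields the logarithmic bound is the cancellation between consecutive trees. The matching lower bound combines an inequality of Haussler and Opper (1997) with a pairwise overlap estimate in the manner of Córdoba (1977).

Sections 2 and 3 introduce truncated R-vines and their checkerboard approximations. Section 4 contains the upper bound for arbitrary structures. Section 5 gives the lower bound and the comparison with stepwise estimation, and Section 6 discusses what remains open.

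## 2 Dependence modeling with truncated R-vines

We work on $[0,1)^d$. Intervals are of the form $[\alpha,\beta)$, logarithms are natural, and $\{t\}$ is the fractional part of a real number $t$. For densities $p,q$ put $\mathrm{KL}(p\|q)=\int p\log(p/q)$. The margin of $p$ on an index set $U$ is $p_U$, with $p_\emptyset=1$. We abbreviate $D\cup\{a\}$ by $Da$.

An R-vine is a sequence of trees $T_1,\dots,T_{d-1}$ with edge sets $E_1,\dots,E_{d-1}$. The nodes of $T_1$ are $1,\dots,d$, the nodes of $T_{j+1}$ are the edges of $T_j$, and two of these may be joined only if they share a node of $T_j$. Thus $|E_j|=d-j$. The *cluster* of an edge is the set of variables occurring in it. An edge $e\in E_j$ is written $(a,b\mid D)$, where $|D|=j-1$ and the clusters of its endpoints are $Da$ and $Db$. Its conditioned set is $\{a,b\}$ and its cluster is $Dab$. We use two standard facts (Bedford and Cooke, 2002; Dißmann et al., 2013).

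* **(V1)** If $j\ge2$, then $a$ is in the conditioned set of the edge with cluster $Da$, and likewise for $b$. The set $D$ is a singleton or a cluster.
* **(V2)** The variables can be numbered so that the edges are exactly $(i,w_{ij}\mid w_{i1},\dots,w_{i,j-1})$ for $1\le j<i\le d$, where $w_{i1},\dots,w_{i,i-1}$ is a permutation of $1,\dots,i-1$.

Fix an R-vine and a truncation level $2\le k\le d-1$. Put $\mathrm{pa}(i)=\{w_{ij}:j\le\min(k,i-1)\}$.

**Definition 2.1 (Truncated R-vine copula).** A copula density $p$ is *$k$-truncated* if
$$
p(x)=\prod_{j=1}^k\ \prod_{(a,b\mid D)\in E_j}\frac{p_{Dab}(x)\,p_D(x)}{p_{Da}(x)\,p_{Db}(x)}=\prod_{i=1}^d p(x_i\mid x_{\mathrm{pa}(i)}).\tag{2.1}
$$

The second equality follows from (V2) by telescoping. The factor of $(a,b\mid D)$ is the conditional copula density of that edge, evaluated at the conditional distribution functions. This copula may depend on $x_D$.

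A *pair copula density* is a Borel function $c\ge0$ on $[0,1)^2$ whose rows $c(\cdot,v)$ and columns $c(u,\cdot)$ all integrate to one. Given such a $c_e$ for every edge, set $u_{a\mid\emptyset}=x_a$ and, for $e=(a,b\mid D)$,
$$
u_{a\mid Db}=\int_0^{u_{a\mid D}}c_e(t,u_{b\mid D})\,dt,\qquad
u_{b\mid Da}=\int_0^{u_{b\mid D}}c_e(u_{a\mid D},t)\,dt.\tag{2.2}
$$
Then
$$
q(x)=\prod_{j=1}^k\ \prod_{e=(a,b\mid D)\in E_j}c_e(u_{a\mid D},u_{b\mid D})\tag{2.3}
$$
is a copula density, and the $u_{a\mid D}$ are its conditional distribution functions.

**Definition 2.2 (Cost of the simplifying assumption).** The densities (2.3) form the class $\mathcal S_k$ of *simplified* $k$-truncated copulas on the given R-vine. We put
$$
\Delta_k(p)=\inf_{q\in\mathcal S_k}\mathrm{KL}(p\|q).
$$

**Example 2.3 (D-vine).** If $T_1$ is the path $1,\dots,d$ and $k=2$, then (2.1) describes an arbitrary Markov chain of order two with uniform margins. The simplifying assumption constrains each of the $d-2$ copulas of $(X_{i-1},X_{i+1})$ given $X_i$.

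## 3 Checkerboard densities

Let $p$ be $k$-truncated. We impose two assumptions, with constants $0<\kappa\le1$ and $L\ge0$, on every cluster $U$ of $T_1,\dots,T_k$.

**A1.** $\kappa\le p_U\le1/\kappa$.

**A2.** $|p_U(x)-p_U(x')|\le L\|x-x'\|_\infty$.

They concern margins of dimension at most $k+1$ only. Fix an integer $K\ge1$ and call $\beta(t)=\lfloor Kt\rfloor$ the *bin* of $t$. Let $\bar p_U$ be obtained by averaging $p_U$ over each product of bins. These densities have consistent margins and satisfy A1. We also regard them as functions of the bin vector $s=(\beta(x_1),\dots,\beta(x_d))$. Define
$$
\bar p_{a\mid D}=\frac{\bar p_{Da}}{\bar p_D},\qquad
R_e=\frac{\bar p_{Dab}\,\bar p_D}{\bar p_{Da}\,\bar p_{Db}},\qquad
\bar p=\prod_{j=1}^k\prod_{e\in E_j}R_e=\prod_{i=1}^d\bar p_{i\mid\mathrm{pa}(i)}.
$$
For $e=(a,b\mid D)$ we have
$$
R_e\,\bar p_{a\mid D}=\bar p_{a\mid Db},\qquad R_e\,\bar p_{b\mid D}=\bar p_{b\mid Da}.\tag{3.1}
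$$

**Lemma 3.1 (Rounding error).** *Under A1 and A2, $\mathrm{KL}(p\|\bar p)\le4L^2d/(\kappa^6K^2)$.*

*Proof.* Fix $i\ge2$, let $W=\mathrm{pa}(i)$ and $U=Wi$, and put $r=p(x_i\mid x_W)/\bar p_{i\mid W}$. By A2, $|p_U-\bar p_U|$ and $|p_W-\bar p_W|$ are at most $L/K$. Hence
$$
|r-1|\le\frac{|p_U-\bar p_U|\,\bar p_W}{\bar p_U\,p_W}+\frac{|\bar p_W-p_W|}{p_W}\le\frac{2L}{\kappa^3K}.
$$
The divergence between the two conditional densities is at most their $\chi^2$-divergence, and so at most $\sup(r-1)^2$. Sum over $i$ by the chain rule. ∎

## 4 Approximating truncated R-vines by simplified R-vines

### 4.1 Main result

**Theorem 4.1 (Logarithmic cost).** *Let $p$ be a $k$-truncated copula density on an arbitrary R-vine, satisfying A1. For every integer $K\ge1$,*
$$
\Delta_k(p)\le\mathrm{KL}(p\|\bar p)+\binom k2\log K+(k-1)\log\frac3{\kappa^2}.\tag{4.1}
$$
*If A2 holds as well, then*
$$
\Delta_k(p)\le\frac{k(k-1)}4\log(4d)+(k-1)\log\frac3{\kappa^2}+\frac{4L^2}{\kappa^6}.\tag{4.2}
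$$

The last two terms of (4.1) do not depend on $d$. We prepare the proof with two lemmas, one for the first tree and one for the trees $T_2,\dots,T_{k-1}$.

### 4.2 Pair copulas which store information

**Lemma 4.2.** *Let $0<g\le1/3$, let $I,J\subseteq[0,1)$ be intervals of length $g$, and let $M\ge5$ be an integer. There are a pair copula density $w\ge g$ and a set $G\subseteq[0,1)^2$ of area at least $1-9/M$ such that, for $(u,v)\in G$,*
$$
w(u,v)=g,\qquad\Big\{M\int_0^uw(t,v)\,dt\Big\}\in I,\qquad\Big\{M\int_0^vw(u,t)\,dt\Big\}\in J.
$$

*Proof.* Let $\psi$ have period one, with value $g$ on $[0,1-1/M)$ and value $M-g(M-1)$ on $[1-1/M,1)$. Its mean is one, so $\Psi(t)=\int_0^t\psi$ satisfies $\Psi(t+1)=\Psi(t)+1$.

Put $C=[2/M,1-2/M)$. Choose $f_I:C\to[-1,1]$ with
$$
f_I(v)\equiv\inf I-\Psi(2+Mv)\pmod1,\qquad\int_Cf_I=0.
$$
To do so, take the representative $f$ with values in $[0,1)$ and subtract one on a subinterval of $C$ of length $\int_Cf$. Choose $f_J$ in the same way, and set
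$$
w(u,v)=\begin{cases}\psi(Mu+Mv),&u\in C,\ v\in C,\\ 1\pm f_I(v)/2,&u\notin C,\ v\in C,\\ 1\pm f_J(u)/2,&u\in C,\ v\notin C,\\ 1,&u\notin C,\ v\notin C.\end{cases}
$$
The plus sign applies when the coordinate outside $C$ lies to the left of $C$, and the minus sign when it lies to the right.

Clearly $w\ge g$. A row with $v\in C$ integrates to one, because $C$ consists of $M-4$ full periods and the two corrections cancel. A row with $v\notin C$ integrates to one because $\int_Cf_J=0$. The same holds for columns.

For $u,v\in C$,
$$
M\int_0^uw(t,v)\,dt=2+f_I(v)+\Psi(Mu+Mv)-\Psi(2+Mv)\equiv\inf I+\Psi(Mu+Mv)\pmod1.
$$
Let $G$ consist of the $(u,v)\in C^2$ with $\{Mu+Mv\}<1-1/M$. On $G$ we have $w=g$ and $\{\Psi(Mu+Mv)\}\in[0,g)$. This proves the assertion for $I$, and that for $J$ is symmetric. The area of $G$ is $(1-4/M)^2(1-1/M)\ge1-9/M$. ∎

We will twice use the following *completion*. Let $\gamma\ge0$ be a step function on $[0,1)^2$ whose rows and columns integrate to at most one. The deficits $r(u)=1-\int\gamma(u,t)\,dt$ and $\tilde r(v)=1-\int\gamma(t,v)\,dt$ have the same integral $\bar r$. Then
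$$
\gamma(u,v)+r(u)\tilde r(v)/\bar r\tag{4.3}
$$
is a pair copula density, where the second term is omitted if $\bar r=0$. Rows and columns which already integrated to one are unchanged.

**Lemma 4.3.** *Let $(A_\sigma)$ and $(B_\sigma)$ be two finite families, each consisting of pairwise disjoint nonempty intervals in $[1/3,2/3)$. Let $g_\sigma>0$, and let $A'_\sigma,B'_\sigma\subseteq[1/3,2/3)$ be intervals of lengths $g_\sigma|A_\sigma|$ and $g_\sigma|B_\sigma|$. There is a pair copula density $\gamma$, bounded away from zero, such that for $(u,v)\in A_\sigma\times B_\sigma$,*
$$
\gamma(u,v)=g_\sigma,\qquad\int_0^u\gamma(t,v)\,dt\in A'_\sigma,\qquad\int_0^v\gamma(u,t)\,dt\in B'_\sigma.
$$

*Proof.* Start with the function equal to $g_\sigma$ on each $A_\sigma\times B_\sigma$ and to $1/3$ elsewhere. In a row $v\in B_\sigma$, the mass on either side of $A_\sigma$ is less than $1/3$. Add a constant on $[0,1/3)\times B_\sigma$ so that the mass to the left becomes $\inf A'_\sigma$. Add a constant on $[2/3,1)\times B_\sigma$ so that the mass to the right becomes $1-\sup A'_\sigma$. Both targets lie in $[1/3,2/3]$, so both constants lie in $[0,2]$.

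Treat the columns $u\in A_\sigma$ in the same way, using $B'_\sigma$. These changes occur where $v$ is outside the middle third, so they do not affect the rows just treated. Likewise, the row changes do not affect these columns.

The three assertions now hold, and all treated rows and columns integrate to one. Every other row or column integrates to at most $1/3+2\cdot1/3=1$. Apply (4.3). ∎

### 4.3 Proof of Theorem 4.1

Put $\delta_0=\delta_k=1$ and
$$
\delta_j=\frac{\kappa^2}{3K^j},\qquad1\le j\le k-1.
$$
Consider a quantity $u_{a\mid D}$ produced by (2.2), with $|D|=j\in\{1,\dots,k-1\}$. By A1, $\delta_j\bar p_{a\mid D}\le1/(3K^j)$. There are $K^j$ values of $s_D$. For each fixed $s_a$ we can therefore choose intervals
$$
I_{a\mid D}(s)\subseteq[1/3,2/3),\qquad|I_{a\mid D}(s)|=\delta_j\,\bar p_{a\mid D}(s),\tag{4.4}
$$
which are disjoint for different $s_D$. They depend on $s$ only through $(s_a,s_D)$.

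Fix $\varepsilon\in(0,1)$ and $M\ge5$. Put $N=KM$ and call $\varphi(t)=\{Nt\}$ the *phase* of $t$. We construct pair copulas and a set of *good* points $x$. For good $x$ with bin vector $s$, all the above quantities will satisfy
$$
\beta(u_{a\mid D})=s_a,\qquad\varphi(u_{a\mid D})\in I_{a\mid D}(s).\tag{4.5}
$$
Thus the single number $u_{a\mid D}$ reveals both $s_a$ and $s_D$.

**The first tree.** Let $e=(a,b)\in E_1$. Since the margins are uniform, $I_{a\mid b}(s)$ and $I_{b\mid a}(s)$ both have length $g=\delta_1R_e(s)$. Lemma 4.2 gives a density $w_{s_a,s_b}$ and a set $G_{s_a,s_b}$ for these intervals. Define
$$
c_e(u,v)=w_{\beta(u),\beta(v)}(\{Ku\},\{Kv\}).
$$
Each row and column has integral $1/K$ over each bin, so $c_e$ is a pair copula density.

Call $x$ good if $(\{Kx_a\},\{Kx_b\})\in G_{s_a,s_b}$ for every edge of $T_1$. By A1,
$$
P_p(X\text{ is not good})\le\frac{9d}{\kappa M}.\tag{4.6}
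$$
We have
$$
u_{a\mid b}=\frac1K\Big(s_a+\int_0^{\{Kx_a\}}w_{s_a,s_b}(t,\{Kx_b\})\,dt\Big),
$$
and the integral is less than one. The formula for $u_{b\mid a}$ is symmetric. For good $x$, Lemma 4.2 therefore gives (4.5) for $|D|=1$, and the factor of $e$ in (2.3) equals $\delta_1R_e(s)$.

**The trees $T_j$ with $2\le j\le k-1$.** Let $e=(a,b\mid D)\in E_j$. For fixed $(s_a,s_b)$ apply Lemma 4.3 with $\sigma=s_D$ and
$$
A_\sigma=I_{a\mid D}(s),\quad B_\sigma=I_{b\mid D}(s),\quad A'_\sigma=I_{a\mid Db}(s),\quad B'_\sigma=I_{b\mid Da}(s),\quad g_\sigma=\frac{\delta_j}{\delta_{j-1}}R_e(s).
$$
The length conditions hold by (3.1) and (4.4). Denote the resulting density by $\gamma_{s_a,s_b}$. It does not depend on $M$. Define
$$
c_e(u,v)=\gamma_{\beta(u),\beta(v)}(\varphi(u),\varphi(v)).
$$
Every interval $[l/N,(l+1)/N)$ lies in one bin, and each row and column of $c_e$ has integral $1/N$ over it. Hence $c_e$ is a pair copula density, and
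$$
\int_0^uc_e(t,v)\,dt=\frac1N\Big(\lfloor Nu\rfloor+\int_0^{\varphi(u)}\gamma_{\beta(u),\beta(v)}(t,\varphi(v))\,dt\Big).
$$
Suppose $x$ is good. By (V1) and induction, both arguments of $c_e$ satisfy (4.5). The last display and Lemma 4.3 show that $u_{a\mid Db}$ satisfies (4.5), and symmetrically so does $u_{b\mid Da}$. The factor of $e$ equals $(\delta_j/\delta_{j-1})R_e(s)$.

**The tree $T_k$.** Let $e=(a,b\mid D)\in E_k$. Put
$$
\hat A(s_a,s_D)=\{u:\beta(u)=s_a,\ \varphi(u)\in I_{a\mid D}(s)\},
$$
and define $\hat B(s_b,s_D)$ likewise. The sets $\hat A(s_a,s_D)$ are pairwise disjoint and have measure $\delta_{k-1}\bar p_{a\mid D}(s)/K$.

Let $c^0$ equal $R_e(s)/\delta_{k-1}$ on each $\hat A(s_a,s_D)\times\hat B(s_b,s_D)$, with the same $s_D$ in both factors, and zero elsewhere. For $v\in\hat B(s_b,s_D)$, (3.1) gives
$$
\int_0^1c^0(u,v)\,du=\sum_{s_a}\frac1K\,\bar p_{a\mid Db}(s)=1.
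$$
All other rows vanish, and the same statements hold for columns. Let $c^1$ be the completion (4.3) of $c^0$, and set $c_e=(1-\varepsilon)c^1+\varepsilon$. For good $x$, (4.5) shows that the factor of $e$ is at least $(1-\varepsilon)(\delta_k/\delta_{k-1})R_e(s)$.

**Multiplying the factors.** Let $q\in\mathcal S_k$ be the resulting density. As $|E_j|=d-j$, every good $x$ satisfies
$$
q(x)\ge(1-\varepsilon)^d\,\bar p(x)\prod_{j=1}^k\Big(\frac{\delta_j}{\delta_{j-1}}\Big)^{d-j}=(1-\varepsilon)^d\,\bar p(x)\prod_{j=1}^{k-1}\delta_j.\tag{4.7}
$$
Every pair copula above has a positive lower bound independent of $M$. So $\log(\bar p/q)$ is bounded above on the whole cube by a constant $B\ge0$ independent of $M$. By (4.6) and (4.7),
$$
\mathrm{KL}(p\|q)=\mathrm{KL}(p\|\bar p)+E_p\log\frac{\bar p}q\le\mathrm{KL}(p\|\bar p)+\sum_{j=1}^{k-1}\log\frac1{\delta_j}-d\log(1-\varepsilon)+\frac{9dB}{\kappa M}.
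$$
Letting first $M\to\infty$ and then $\varepsilon\to0$ proves (4.1). For (4.2), take $K=\lceil\sqrt d\,\rceil\le2\sqrt d$ and use Lemma 3.1. ∎

**Example 4.4 (Example 2.3 cont.).** At a good point, both $u_{i-1\mid i}$ and $u_{i+1\mid i}$ carry the bin of $x_i$ in their phases. Each of the $d-1$ edges of $T_1$ contributes a factor $\delta_1$. Each of the $d-2$ edges of $T_2$ concentrates on arguments carrying the same bin and contributes essentially $1/\delta_1$. One factor $\delta_1$ remains, however long the chain is.

Müller and Czado (2018) call an R-vine a *$k$-truncated representation* of a DAG if the DAG implies $X_a\perp X_b\mid X_D$ for every edge $(a,b\mid D)$ beyond $T_k$, and they give conditions for its existence. Such a representation settles the truncation but not the simplifying assumption. We can now bound the remaining error.

**Corollary 4.5 (DAG models).** *Suppose a DAG has a $k$-truncated R-vine representation. Then (4.2) holds for every copula density which is Markov with respect to the DAG and satisfies A1 and A2.*

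*Proof.* In the numbering (V2), the conditional independences remove $w_{i,i-1},\dots,w_{i,k+1}$ one at a time from the condition in $p(x_i\mid x_1,\dots,x_{i-1})$. This gives (2.1). ∎

## 5 Lower bounds

### 5.1 The logarithm is necessary

Let $m=\lfloor k/2\rfloor$ and $n=\lfloor(d-k)/(2m)\rfloor$, and assume $n\ge3$. Take variables $Z_i$, $X_i$ and $Y_{il}$, for $1\le i\le m$ and $1\le l\le2n$, with density
$$
p^*=\prod_{i=1}^m\prod_{l=1}^{2n}\big[1+\theta_l(z_i)(1-2x_i)(1-2y_{il})\big],\qquad
\theta_l(t)=\begin{cases}(1+t)/4,&l\le n,\\ 1/2,&l>n.\end{cases}
$$
Add independent uniform variables to reach dimension $d$. Use a C-vine, that is, an R-vine whose trees are stars, with first roots $Z_1,\dots,Z_m,X_1,\dots,X_m$. If $k$ is odd, let one of the added variables be the $k$-th root.

The first $k$ roots are independent, and the other variables are conditionally independent given them. So $p^*$ is $k$-truncated. Every cluster margin in $T_1,\dots,T_k$ equals one or a single bracket of $p^*$. Thus A1 and A2 hold with $\kappa=1/2$ and $L=3$.

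**Theorem 5.1 (Lower bound).** *Every simplified copula $q$ on this C-vine, truncated or not, satisfies*
$$
\mathrm{KL}(p^*\|q)\ge m\Big(\frac12\log n-\log\log n-\log41\Big).
$$

Write $\rho(f,g)=\int\sqrt{fg}$ and $\mathrm{TV}(f,g)=\frac12\int|f-g|$. The affinity $\rho$ is multiplicative over products. We also use $\rho\le(1-\mathrm{TV}^2)^{1/2}$ and $\mathrm{KL}\ge2\,\mathrm{TV}^2$ (Tsybakov, 2009, Section 2.4).

We may assume that $\mathrm{KL}(p^*\|q)$ is finite, so that $q>0$ almost everywhere. Let $Z=(Z_1,\dots,Z_m)$. For each other variable $a$, let $S_{a,z}$ be its conditional distribution function under $q$ given $Z=z$. For almost every $z$, this is an increasing bijection of the unit interval, absolutely continuous with almost everywhere positive derivative.

Let $V$ be the vector obtained by applying $S_{a,Z}$ to each of these variables. Denote by $\pi_z$ its conditional density given $Z=z$ when the data have density $p^*$. The variational step in the next lemma is that of Haussler and Opper (1997).

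**Lemma 5.2.** $\mathrm{KL}(p^*\|q)\ge-\log\iint\rho(\pi_z,\pi_{z'})\,dz\,dz'$.

*Proof.* The factors of $q$ from the first $m$ trees multiply to $q_Z(z)\prod_aS'_{a,z}$. Since $q$ is simplified, the remaining factors form a function $c^*$ of $V$ alone. So under $q$ the conditional density of $V$ is $c^*$, whatever the value of $Z$. The chain rule gives
$$
\mathrm{KL}(p^*\|q)\ge E\log\frac{\pi_Z(V)}{c^*(V)},
$$
where expectations are taken under $p^*$.

Put $H(v)=\int\sqrt{\pi_{z'}(v)}\,dz'$. The function $c^*(v)\sqrt{\pi_z(v)}/H(v)$, taken as zero where $H=0$, has integral at most one in $(z,v)$. The divergence of the joint density $\pi_z(v)$ from it is therefore nonnegative. Together with Jensen's inequality, this gives
$$
E\log\frac{\pi_Z(V)}{c^*(V)}\ge-E\log\frac{H(V)}{\sqrt{\pi_Z(V)}}\ge-\log E\frac{H(V)}{\sqrt{\pi_Z(V)}}.
$$
The last expectation is the double integral in the statement. ∎

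**Lemma 5.3.** *For almost all $z,z'$,*
$$
\rho(\pi_z,\pi_{z'})\le\prod_{i=1}^m\min\Big(1,\frac{41}{\sqrt n\,|z_i-z_i'|}\Big).
$$

*Proof.* Given $Z$, the blocks $(X_i,Y_{i1},\dots,Y_{i,2n})$ and the added variables are independent, and $V$ is formed coordinatewise. It suffices to bound the affinity $\rho_i$ of block $i$. Put $\theta=(1+z_i)/4$, $\theta'=(1+z_i')/4$ and $\eta=|\theta-\theta'|$, which we may assume positive.

Let $\xi$ be the inverse of $S_{X_i,z}$, and let $\lambda$ be the law of $S_{X_i,z}(X_i)$. Let $A_l(v)$ be the law of $S_{Y_{il},z}(Y_{il})$ given $Z=z$ and $X_i=\xi(v)$. Define $\xi'$, $\lambda'$ and $A'_l(v)$ in the same way from $z'$, and set
$$
t(v)^2=\frac1n\sum_{l=1}^{2n}\mathrm{TV}\big(A_l(v),A'_l(v)\big)^2.
$$
Conditional independence of the $Y_{il}$ and the inequality of arithmetic and geometric means give
$$
\rho_i\le\int e^{-nt(v)^2/2}\,d\nu(v),\qquad\nu=\frac{\lambda+\lambda'}2.\tag{5.1}
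$$

We show that $t$ can be small only on a small set. Take two points $v,\tilde v$ and put
$$
\alpha=|\xi(v)-\xi(\tilde v)|,\qquad\alpha'=|\xi'(v)-\xi'(\tilde v)|,\qquad T=t(v)+t(\tilde v).
$$
Total variation is invariant under bijections, and $\int_0^1|1-2y|\,dy=1/2$. Hence
$$
\mathrm{TV}\big(A_l(v),A_l(\tilde v)\big)=\tfrac12\theta_l(z_i)\,\alpha,\qquad
\mathrm{TV}\big(A'_l(v),A'_l(\tilde v)\big)=\tfrac12\theta_l(z'_i)\,\alpha'.
$$
By the triangle inequality, these two numbers differ by at most $\mathrm{TV}(A_l(v),A_l'(v))+\mathrm{TV}(A_l(\tilde v),A_l'(\tilde v))$. Average over $l\le n$ and, separately, over $l>n$. The Cauchy–Schwarz inequality yields
$$
|\theta\alpha-\theta'\alpha'|\le2T,\qquad|\alpha-\alpha'|\le4T.
$$
Since $\theta'\le1/2$, we obtain $\eta\alpha\le|\theta\alpha-\theta'\alpha'|+\theta'|\alpha-\alpha'|\le4T$. Symmetrically, $\eta\alpha'\le4T$.

So the images of $\{t\le\tau\}$ under $\xi$ and $\xi'$ have diameter at most $8\tau/\eta$. As $X_i$ is uniform given $Z$, it follows that $\nu(t\le\tau)\le8\tau/\eta$. By (5.1),
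$$
\rho_i\le\int_0^\infty\frac{8\tau}\eta\,n\tau e^{-n\tau^2/2}\,d\tau=\frac8\eta\sqrt{\frac\pi{2n}}\le\frac{41}{\sqrt n\,|z_i-z_i'|}.
$$
Finally, every affinity is at most one. ∎

*Proof of Theorem 5.1.* If $3\le n<41^2$, the claimed bound is negative. Otherwise $h=41/\sqrt n\le1$, and
$$
\int_0^1\!\!\int_0^1\min\Big(1,\frac h{|s-s'|}\Big)\,ds\,ds'\le2h\Big(1+\log\frac1h\Big)\le\frac{41\log n}{\sqrt n}.
$$
Now combine Lemmas 5.2 and 5.3. ∎

**Corollary 5.4 (Worst-case cost).** *Fix $k\ge2$, $0<\kappa\le1/2$ and $L\ge3$. Let $W_k(d)$ be the supremum of $\Delta_k(p)$ over all R-vines on $d$ variables and all $k$-truncated $p$ satisfying A1 and A2. Then*
$$
\frac{\lfloor k/2\rfloor}2\le\liminf_{d\to\infty}\frac{W_k(d)}{\log d}\le\limsup_{d\to\infty}\frac{W_k(d)}{\log d}\le\frac{k(k-1)}4.
$$
*For $k=2$,*
$$
\tfrac12\log d-\log\log d-O(1)\le W_2(d)\le\tfrac12\log d+O(1).
$$

*Proof.* Apply Theorems 4.1 and 5.1, noting that $\log n=\log d+O(1)$. ∎

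### 5.2 Stepwise fitting has linear cost

For $k=2$, the truncated partial vine copula uses the true copulas in $T_1$. In $T_2$ it uses the conditional copulas averaged over the conditioning variable. Its suboptimality, found by Spanhel and Kurz (2019), can be exponential.

**Proposition 5.5.** *Let $k=2$, so that $n=\lfloor(d-2)/2\rfloor$. If $q\in\mathcal S_2$ has the same pair copulas in $T_1$ as $p^*$, then $\mathrm{KL}(p^*\|q)\ge n/6144$. In contrast, $\Delta_2(p^*)=(\frac12+o(1))\log d$.*

*Proof.* Under $p^*$, the root $Z_1$ is independent of each single other variable. So the pair copulas of $q$ in $T_1$ equal one, and $q$ is a product of pair copulas linking $X_1$ to the remaining variables other than $Z_1$. The divergence splits into one nonnegative term for each of these variables.

For $l\le n$ the term is $\int\mathrm{KL}(f_{\theta_l(z)}\|c_l)\,dz$, where $f_\theta(x,y)=1+\theta(1-2x)(1-2y)$. It is minimized by the average $c_l=f_{3/8}$. Since $\mathrm{TV}(f_\theta,f_{3/8})=|\theta-3/8|/8$, the term is at least
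$$
\frac2{64}\operatorname{Var}\theta_l(Z_1)=\frac1{32\cdot192}=\frac1{6144}.
$$
The second assertion follows from Theorems 4.1 and 5.1. ∎

## 6 Conclusion

For a fixed truncation level, the worst-case Kullback–Leibler cost of the simplifying assumption has order $\log d$. The cost per variable therefore tends to zero on every R-vine structure, even when each edge violates the assumption by a fixed amount. We found the leading constant for $k=2$. For $k\ge3$ we have only the two bounds of Corollary 5.4, and the exact constant remains open.

The approximating pair copulas oscillate rapidly and lie outside the usual parametric families. They show what the nonparametric simplified class can achieve in likelihood, and we do not propose them as models for simulation. By Proposition 5.5, the gain can require giving up the correct copulas in the first tree. It would be useful to know how the cost moves from logarithmic to linear as smoothness constraints are placed on the pair copulas.
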